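\documentclass[twoside,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\proten}{\widehat{\otimes}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\mip}[2]{\langle\!\langle #1 , #2 \rangle\!\rangle}

\begin{document}

\title{\textsc{An Explicit Approximate Diagonal for Fig\`a-Talamanca-Herz Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws showed that the Fig\`a-Talamanca-Herz algebra $A_p(G)$ is amenable in
the category of $p$-operator spaces exactly when the locally compact group
$G$ is amenable.  We give a short, self-contained proof, by writing down an
approximate diagonal and checking it with H\"older's inequality.  We need
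neither a tensor product formula for $A_p(G)$ nor Ruan's theorem, which we
recover as the case $p=2$.  The main step is valid for every group, and also
shows that $A_p(G)$ is always $p$-operator weakly amenable.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group and let $1<p<\infty$.  The coefficient
functions of the left regular representation on $L_p(G)$ generate a
commutative Banach algebra $A_p(G)$, studied by Fig\`a-Talamanca \cite{Fig}
and Herz \cite{Herz1}.  For $p=2$ this is Eymard's Fourier algebra $A(G)$.
By theorems of Leptin \cite{Leptin} and Herz \cite{Herz2}, $A_p(G)$ has a
bounded approximate identity precisely when $G$ is amenable.  Amenability of
the algebra is more delicate: Johnson \cite{J2} found that it can fail for
$A(G)$ even when $G$ is compact.

In \cite{Ruan}, Ruan restored the expected equivalence by treating $A(G)$ as
an operator space.  His proof identifies the operator space projective tensor
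square of $A(G)$ with $A(G\times G)$, and uses the quasi-central approximate
identities of Losert and Rindler \cite{LR}.  Quasi-centrality also underlies
the later approaches in \cite{RX}, \cite{ARS} and \cite{Willson}.

In \cite{Daws}, Daws made $A_p(G)$ into an algebra in the category of
$p$-operator spaces, which goes back to Pisier \cite{Pisier} and Le Merdy
\cite{Merdy}.  He proved \cite[Theorem~7.4]{Daws} that this algebra is
amenable if and only if $G$ is.  For amenable $G$, his argument first shows
that two natural $p$-operator space structures on $A_p(G)$ coincide.  It then
uses slice maps, and Herz's theorem that every convoluter is a pseudomeasure,
to obtain $A_p(G)\proten^p A_p(G)=A_p(G\times G)$.  Finally it takes the
diagonal supplied by Ruan's theorem, and transports it along Herz's inclusion
of $A(G\times G)$ in $A_p(G\times G)$.  We know of no other proof for $p\neq2$.

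In this paper, we shall prove Daws's theorem (Theorem~\ref{main} below)
without any of these ingredients.  Take compactly supported probability
densities $h$ and $k$ on $G$, with $h$ almost invariant and $k$ concentrated
near the identity, and set
\[ \zeta(s,t)=h(s)\,k(s^{-1}t) \qquad (s,t\in G). \]
Our diagonal is the tensor determined by the two unit vectors $\zeta^{1/p'}$
and $\zeta^{1/p}$.  Two observations make it easy to handle.  Firstly, all the
identities we need can be checked on elementary tensors of vectors, so we never
have to know that $A_p(G)\proten^p A_p(G)$ is an algebra of functions.  (This
is the difficult point in the tensor product formula; see \cite{OS}.)
Secondly, if $k$ is chosen \emph{after} $h$, then it need only stay concentrated
under conjugation by the compact support of $h$.  This is automatic, so
quasi-centrality plays no role.

The closest earlier construction is Willson's \cite{Willson}.  Working with
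$p=2$ and quantum groups, and under a quasi-centrality hypothesis, he obtains
diagonals by applying a multiplicative unitary to an elementary tensor; our
vectors have the same general shape.  Spreading a vector on a subgroup, here
the diagonal, over a thin neighbourhood is the idea behind Herz's extension
theorem \cite{Herz2}.  The product formula (\ref{eq:herz}) is Herz's form of
Fell's absorption principle \cite{Herz1}, and the use of simple functions and
of the isometry $W$ in Section~\ref{sec:fth} follows \cite{Daws}.  We prove
all that we take from these sources.  Beyond definitions and textbook analysis,
we quote only the equivalence of amenability with Reiter's property.

\section{$p$-operator spaces}

In this section we fix our conventions, which are those of \cite{Daws}.  We
write $X'$ for the dual of a Banach space $X$, and $p'$ for the index conjugate
to $p$.  All pairings are bilinear.  Scalar matrices are normed as operators
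between the spaces $\ell_p^n$.  Thus a column $\alpha$ has norm $\|\alpha\|_p$,
and a row $\beta$ has norm $\|\beta\|_{p'}$.

A \emph{$p$-operator space} is a Banach space $X$ with norms on the matrix
spaces $\mathbb M_n(X)$ such that $\|x\oplus y\|=\max(\|x\|,\|y\|)$ and
$\|\beta x\alpha\|\leq\|\beta\|\|x\|\|\alpha\|$ for scalar matrices
$\alpha,\beta$.  A linear map is \emph{$p$-completely bounded} if its entrywise
extensions to matrices are uniformly bounded.

Given a bilinear map $\psi:X\times Y\rightarrow Z$, and $x\in\mathbb M_m(X)$ and
$y\in\mathbb M_n(Y)$, we put
\[ \psi(x,y)=\big(\psi(x_{ij},y_{kl})\big)_{(i,k),(j,l)}\in\mathbb M_{mn}(Z). \]
Tensor products, algebra products and module actions of matrices are always
meant in this sense.  For a duality pairing we write $\mip{\mu}{x}$.  Changing
the order of the factors in the index set conjugates by a permutation matrix,
and so does not affect norms.  We call $\psi$ \emph{$p$-completely bounded} if
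$\|\psi(x,y)\|\leq C\|x\|\|y\|$ for all matrices $x,y$, and \emph{$p$-completely
contractive} if we can take $C=1$.  The dual of a $p$-operator space is given
the norms
\[ \|\mu\|=\sup\{\|\mip{\mu}{x}\| : m\in\mathbb N,\ x\in\mathbb M_m(X),\
\|x\|\leq1\} \qquad (\mu\in\mathbb M_n(X')). \]

We shall use the projective tensor product $X\proten^p Y$ only as a Banach
space.  It is the completion of $X\otimes Y$ for the norm
\[ \|w\|=\inf\big\{\|\beta\|_{p'}\|x\|\|y\|\|\alpha\|_p :
w=\beta(x\otimes y)\alpha\big\}, \]
where $x$ and $y$ are square matrices over $X$ and $Y$, $\beta$ is a row and
$\alpha$ is a column.  As $\|\beta\psi(x,y)\alpha\|\leq
C\|\beta\|_{p'}\|x\|\|y\|\|\alpha\|_p$, a $p$-completely bounded bilinear map
$\psi$ induces a linear map $X\proten^pY\rightarrow Z$ of norm at most $C$.

\section{Amenable Banach algebras}

Let $\mc A$ be a commutative Banach algebra which is a $p$-operator space, and
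whose product is $p$-completely contractive.  The product induces a contraction
$\Delta:\mc A\proten^p\mc A\rightarrow\mc A$.  The actions
$a\cdot(b\otimes c)=ab\otimes c$ and $(b\otimes c)\cdot a=b\otimes ca$ extend
to contractive actions on $\mc A\proten^p\mc A$.  An \emph{approximate diagonal}
is a bounded net $(d_\gamma)$ in $\mc A\proten^p\mc A$ with
\[ \|a\cdot d_\gamma-d_\gamma\cdot a\|\rightarrow0, \qquad
\|\Delta(d_\gamma)a-a\|\rightarrow0 \qquad (a\in\mc A). \]

By a \emph{bimodule} we mean a $p$-operator space on which $\mc A$ acts on both
sides, $p$-completely boundedly.  A \emph{dual bimodule} is one of the form $E'$,
with actions which are adjoint to actions on $E$.  If $E$ is a bimodule then so
is $E'$, with the same bounds, since for example
$\|\mip{a\cdot\mu}{x}\|=\|\mip{\mu}{x\cdot a}\|$.  We say that $\mc A$ is
\emph{$p$-operator amenable} if each $p$-completely bounded derivation into a
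dual bimodule has the form $a\mapsto a\cdot x-x\cdot a$.  In \cite{Daws} the
actions are required to be $p$-completely contractive.  The next proof works
under either convention.

Let $D:\mc A\rightarrow F$ be a $p$-completely bounded derivation into a bimodule.
The bilinear map $(b,c)\mapsto b\cdot D(c)$ is $p$-completely bounded, and so
induces a bounded map $\phi:\mc A\proten^p\mc A\rightarrow F$.  The derivation
identity gives
\begin{equation}\label{eq:phi}
\phi(a\cdot d-d\cdot a)=a\cdot\phi(d)-\phi(d)\cdot a-\Delta(d)\cdot D(a)
\qquad (a\in\mc A)
\end{equation}
for elementary tensors $d$, and hence for all $d$.  The following is standard
(compare \cite{J1} and \cite{Ruan}), but we include the argument.

\begin{proposition}\label{general}
Let $\mc A$ be as above.
\begin{enumerate}
\item If $\mc A$ has an approximate diagonal, then it is $p$-operator amenable.
\item If $\mc A$ is $p$-operator amenable, then there is $\Phi\in\mc A''$ with
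$\ip{\Phi}{\chi}=1$ for every character $\chi$ of $\mc A$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $D$ be a $p$-completely bounded derivation into a dual bimodule,
and let $\phi$ be as above.  Put $u_\gamma=\Delta(d_\gamma)$, and consider the
bounded net
\[ x_\gamma=(2-u_\gamma)\cdot\phi(d_\gamma)-(1-u_\gamma)\cdot D(u_\gamma). \]
Fix $a\in\mc A$, and write $\approx$ when the difference of two nets tends to
zero in norm.  By (\ref{eq:phi}),
$a\cdot\phi(d_\gamma)-\phi(d_\gamma)\cdot a\approx u_\gamma\cdot D(a)$.  Also
$a(1-u_\gamma)\approx0$, and
$D(u_\gamma)\cdot a=D(u_\gamma a)-u_\gamma\cdot D(a)\approx(1-u_\gamma)\cdot D(a)$.
As $\mc A$ is commutative,
\[ a\cdot x_\gamma-x_\gamma\cdot a\approx
\big((2-u_\gamma)u_\gamma+(1-u_\gamma)^2\big)\cdot D(a)=D(a). \]
So any weak$^*$-cluster point of $(x_\gamma)$ implements $D$.

For (2), give $\mc A'$ the right action $\ip{\mu\cdot a}{b}=\ip{\mu}{ab}$ and
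the zero left action.  These are $p$-completely contractive, and hence so are the
dual actions on $\mc A''$, of which the right one is zero.  The canonical map
$\kappa:\mc A\rightarrow\mc A''$ is then a $p$-completely contractive derivation,
so there is $\Phi$ with $\kappa(a)=a\cdot\Phi$ for all $a$.  For a character
$\chi$ we get $\chi(a)=\ip{\Phi}{\chi\cdot a}=\chi(a)\ip{\Phi}{\chi}$, as required.
\end{proof}

\section{Fig\`a-Talamanca-Herz algebras}\label{sec:fth}

Fix a locally compact group $G$, with identity $e_G$ and a left Haar measure
$|\cdot|$.  Let $\lambda(s)f=f(s^{-1}\,\cdot\,)$ denote left translation on any
of the spaces $L_q(G)$, and let $C_{00}$ denote continuous functions of compact
support.  Define
\[ \Lambda(g,f)(s)=\ip{g}{\lambda(s)f}
\qquad (g\in L_{p'}(G),\ f\in L_p(G),\ s\in G). \]
Then $A_p(G)$ is the image of the Banach space projective tensor product
$L_{p'}(G)\proten L_p(G)$ under $\Lambda$, with the quotient norm.  The functions
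$\Lambda(g,f)$ with $f,g\in C_{00}(G)$ span a dense subspace.  The dual of
$A_p(G)$ is a subspace $PM_p(G)$ of $\mc B(L_p(G))$, with
$\ip{T}{\Lambda(g,f)}=\ip{g}{Tf}$.  It contains $\lambda(s)$, which acts as
evaluation at $s$.

We norm $T\in\mathbb M_m(PM_p(G))$ as an operator on $\ell_p^m(L_p(G))$.  As in
\cite{Daws}, $A_p(G)$ carries the \emph{dual structure}
\[ \|a\|=\sup\{\|\mip{T}{a}\| : m\in\mathbb N,\ T\in\mathbb M_m(PM_p(G)),\
\|T\|\leq1\} \qquad (a\in\mathbb M_n(A_p(G))). \]

\subsection{Tensors from vectors}

Let $F_1,\ldots,F_N$ be disjoint Borel sets of finite, non-zero measure, and put
\[ e_i=|F_i|^{-1/p}1_{F_i}, \qquad e_i^*=|F_i|^{-1/p'}1_{F_i}, \qquad
c=\big(\Lambda(e_i^*,e_j)\big)_{i,j}\in\mathbb M_N(A_p(G)). \]
We call such a matrix $c$ \emph{basic}.  The families $(e_i)$ and $(e_i^*)$ are
isometric copies of the unit vector bases of $\ell_p^N$ and $\ell_{p'}^N$.  Any
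finitely many integrable simple functions lie in the span of a single such family.

\begin{lemma}\label{basic}
For $T\in\mathbb M_m(PM_p(G))$ we have $\|T\|=\sup\|\mip{T}{c}\|$, the supremum
being over basic matrices.  In particular, each basic matrix has norm at most one.
\end{lemma}
\begin{proof}
For a row $\beta$ and a column $\alpha$, we have $\beta\mip{T}{c}\alpha=\ip{y}{Tx}$,
where $x=(\sum_j\alpha_{lj}e_j)_{l=1}^m$ and $y=(\sum_i\beta_{ki}e_i^*)_{k=1}^m$.
Here $\|x\|=\|\alpha\|_p$ and $\|y\|=\|\beta\|_{p'}$.  As $c$, $\alpha$ and $\beta$
vary, the pairs $(y,x)$ are dense in $\ell_{p'}^m(L_{p'}(G))\times\ell_p^m(L_p(G))$.
\end{proof}

\begin{lemma}\label{theta}
There is a contractive bilinear map
\[ \Theta:L_{p'}(G\times G)\times L_p(G\times G)\rightarrow A_p(G)\proten^pA_p(G) \]
with $\Theta(\eta_1\otimes\eta_2,\xi_1\otimes\xi_2)
=\Lambda(\eta_1,\xi_1)\otimes\Lambda(\eta_2,\xi_2)$.
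\end{lemma}
\begin{proof}
The formula defines $\Theta$ on finite sums of tensors of integrable simple
functions.  Write two such sums as $\eta=\sum\beta_{ik}e_i^*\otimes e_k^*$ and
$\xi=\sum\alpha_{jl}e_j\otimes e_l$.  Then
$\Theta(\eta,\xi)=\beta(c\otimes c)\alpha$, which by Lemma~\ref{basic} has norm at
most $\|\beta\|_{p'}\|\alpha\|_p=\|\eta\|_{p'}\|\xi\|_p$.  Now extend by continuity.
\end{proof}

\subsection{Products}

The next lemma contains the one estimate on which the construction rests.  Let $Z$
be $G$ or $G\times G$, and let $B$ be a contractive bilinear map from
$L_{p'}(Z)\times L_p(Z)$ to a Banach space.  In practice $B$ will be $\Lambda$ or
$\Theta$.  Let $f,g\in C_{00}(G)$ and $\xi,\eta\in C_{00}(Z)$.  For a continuous map
$\sigma:Z\rightarrow G$, put $f^\sigma_r(z)=f(\sigma(z)r)$, define $g^\sigma_r$
likewise, and let
\[ J(\sigma)=\int_G B(g^\sigma_r\eta,\ f^\sigma_r\xi)\ dr. \]
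The integrand is norm continuous and compactly supported.  For $\epsilon>0$, the set
\[ V_\epsilon(g,f)=\{s\in G : \|\lambda(s)g-g\|_{p'}\leq\epsilon,\
\|\lambda(s)f-f\|_p\leq\epsilon\} \]
is a neighbourhood of $e_G$.

\begin{lemma}\label{estimate}
We have $\|J(\sigma)\|\leq\|g\|_{p'}\|f\|_p\|\eta\|_{p'}\|\xi\|_p$.  Suppose further
that $\|g\|_{p'}\leq1$ and $\|f\|_p\leq1$, and that $\tau:Z\rightarrow G$ is a
continuous map with $\tau(z)\sigma(z)^{-1}\in V_\epsilon(g,f)$ whenever $\xi(z)\neq0$
or $\eta(z)\neq0$.  Then
\[ \|J(\sigma)-J(\tau)\|\leq2\epsilon\|\eta\|_{p'}\|\xi\|_p. \]
\end{lemma}
\begin{proof}
By Fubini's theorem and left invariance,
\begin{align*}
\int_G\|f^\sigma_r\xi\|_p^p\ dr &= \|f\|_p^p\,\|\xi\|_p^p, \\
\int_G\|(f^\sigma_r-f^\tau_r)\xi\|_p^p\ dr
&= \int_Z|\xi(z)|^p\,\big\|\lambda(\tau(z)\sigma(z)^{-1})f-f\big\|_p^p\ dz
\leq\epsilon^p\|\xi\|_p^p.
\end{align*}
The same holds for $g$, $\eta$ and $p'$.  H\"older's inequality in $r$ now gives the
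first claim.  It gives the second when applied to the two terms of
\[ J(\sigma)-J(\tau)=\int_G B\big((g^\sigma_r-g^\tau_r)\eta,\ f^\sigma_r\xi\big)
+B\big(g^\tau_r\eta,\ (f^\sigma_r-f^\tau_r)\xi\big)\ dr. \qedhere \]
\end{proof}

Take $Z=G$, $B=\Lambda$ and $\sigma=\mathrm{id}$, and write $f_r(t)=f(tr)$.  The
value of $J(\mathrm{id})$ at $s\in G$ is
\[ \int_G\int_G g(tr)f(s^{-1}tr)\,\eta(t)\xi(s^{-1}t)\ dr\ dt
=\Lambda(g,f)(s)\,\Lambda(\eta,\xi)(s), \]
by left invariance in $r$.  That is,
\begin{equation}\label{eq:herz}
\Lambda(g,f)\,\Lambda(\eta,\xi)=\int_G\Lambda(g_r\eta,\ f_r\xi)\ dr.
\end{equation}
With the first claim of Lemma~\ref{estimate}, and density, this recovers Herz's
result that $A_p(G)$ is a Banach algebra under pointwise multiplication.  For the
main theorem to make sense we need the matrix version, which is due to Daws.

\begin{proposition}\label{algebra}
The product of $A_p(G)$ is $p$-completely contractive.
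\end{proposition}
\begin{proof}
Let $(W\xi)(t,r)=\xi(t,tr)$, an isometry of both $L_p(G\times G)$ and
$L_{p'}(G\times G)$.  For $T\in PM_p(G)$, formula (\ref{eq:herz}) says that
\[ \ip{T}{\Lambda(\eta,\xi)\Lambda(g,f)}
=\ip{W(\eta\otimes g)}{(T\otimes I)W(\xi\otimes f)}, \]
and by continuity this holds for arbitrary vectors.  Now let
$T\in\mathbb M_m(PM_p(G))$, and let $c$ and $c'$ be basic.  As in Lemma~\ref{basic},
it follows that $\beta\mip{T}{cc'}\alpha=\ip{Wy}{(T\otimes I)Wx}$, where
$x\in\ell_p^m(L_p(G\times G))$ has norm $\|\alpha\|_p$, $y$ has norm
$\|\beta\|_{p'}$, and $W$ acts in each coordinate.  Hence
$\|\mip{T\cdot c}{c'}\|=\|\mip{T}{cc'}\|\leq\|T\|$, and so $\|T\cdot c\|\leq\|T\|$ by
Lemma~\ref{basic}.

Let $a$ and $b$ be any matrices over $A_p(G)$.  Then
$\|\mip{T\cdot a}{c}\|=\|\mip{T\cdot c}{a}\|\leq\|T\|\|a\|$ for basic $c$, so
$\|T\cdot a\|\leq\|T\|\|a\|$, again by Lemma~\ref{basic}.  Finally
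$\|\mip{T}{ab}\|=\|\mip{T\cdot a}{b}\|\leq\|T\|\|a\|\|b\|$, as required.
\end{proof}

\section{Amenability}

We come to the main step, which makes no assumption on $G$.

\begin{proposition}\label{lift}
Let $\xi,\eta\in C_{00}(G)$.  There is a net $(d_U)$ in $A_p(G)\proten^pA_p(G)$ with
\[ \|d_U\|\leq\|\eta\|_{p'}\|\xi\|_p, \qquad \Delta(d_U)=\Lambda(\eta,\xi), \qquad
\|a\cdot d_U-d_U\cdot a\|\rightarrow0 \quad (a\in A_p(G)). \]
\end{proposition}
\begin{proof}
Let $f,g\in C_{00}(G)$ with $\|f\|_p,\|g\|_{p'}\leq1$, and let $a=\Lambda(g,f)$.  For
$x,y\in C_{00}(G\times G)$, form $J$ from $B=\Theta$ and the vectors $y,x$, and let
$\pi_1,\pi_2:G\times G\rightarrow G$ be the coordinate projections.  We claim that
\begin{gather}
\big(\Delta\Theta(y,x)\big)(s)=\ip{y}{(\lambda(s)\otimes\lambda(s))x}
\qquad (s\in G), \label{eq:delta} \\
a\cdot\Theta(y,x)=J(\pi_1), \qquad \Theta(y,x)\cdot a=J(\pi_2). \label{eq:action}
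\end{gather}
When $x$ and $y$ are elementary tensors of functions in $C_{00}(G)$,
(\ref{eq:delta}) is clear, and (\ref{eq:action}) is (\ref{eq:herz}) applied in the
first or second factor.  By Lemmas~\ref{theta} and~\ref{estimate}, each side of each
identity is bilinear in $(y,x)$ and bounded for the $L_{p'}$ and $L_p$ norms.  The
claim follows by density.

For each neighbourhood $U$ of $e_G$, choose $k_U\in C_{00}(G)$ which is non-negative,
is supported in $U$, and has integral one.  Define
\[ \xi_U(s,t)=\xi(s)\,k_U(s^{-1}t)^{1/p}, \qquad
\eta_U(s,t)=\eta(s)\,k_U(s^{-1}t)^{1/p'}, \qquad d_U=\Theta(\eta_U,\xi_U). \]
By left invariance $\|\xi_U\|_p=\|\xi\|_p$ and $\|\eta_U\|_{p'}=\|\eta\|_{p'}$, which
gives the bound on $\|d_U\|$.  Translating $s$ and $t$ together on the left does not
change $s^{-1}t$, so by (\ref{eq:delta}),
\[ \Delta(d_U)(r)=\int_G\int_G\eta(s)\,\xi(r^{-1}s)\,k_U(s^{-1}t)\ dt\ ds
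=\Lambda(\eta,\xi)(r) \qquad (r\in G). \]

Let $K$ be a compact set containing the supports of $\xi$ and $\eta$, and let
$\epsilon>0$.  As $K$ is compact, for all sufficiently small $U$ we have
$sUs^{-1}\subseteq V_\epsilon(g,f)$ for every $s\in K$.  If $\xi_U(s,t)\neq0$ or
$\eta_U(s,t)\neq0$, then $s\in K$ and $t\in sU$, and so $ts^{-1}\in V_\epsilon(g,f)$.
By (\ref{eq:action}) and Lemma~\ref{estimate},
\[ \|a\cdot d_U-d_U\cdot a\|=\|J(\pi_1)-J(\pi_2)\|
\leq2\epsilon\|\eta\|_{p'}\|\xi\|_p. \]
Such functions $a$ span a dense subspace of $A_p(G)$ and the net is bounded, so the
proof is complete.
\end{proof}

The group $G$ is \emph{amenable} if $L_\infty(G)$ has a left-invariant mean.  This is
equivalent to \emph{Reiter's property} \cite[Theorem~G.3.1]{BHV}: for each compact
$K\subseteq G$ and $\delta>0$ there is a probability density $h$ with
$\|\lambda(s)h-h\|_1\leq\delta$ for all $s\in K$.  By approximation, we may take
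$h\in C_{00}(G)$.

\begin{theorem}\label{main}
Let $G$ be a locally compact group and let $1<p<\infty$.  The following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item $A_p(G)$ has an approximate diagonal in $A_p(G)\proten^pA_p(G)$ bounded by one;
\item $A_p(G)$ is $p$-operator amenable.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that (1) holds.  Let $K\subseteq G$ be compact and let $\epsilon>0$.  Take
$h\in C_{00}(G)$ from Reiter's property with $\delta=\min(\epsilon^p,\epsilon^{p'})$,
and put $f=h^{1/p}$, $g=h^{1/p'}$ and $u=\Lambda(g,f)$.  Then
$\|f\|_p=\|g\|_{p'}=\ip{g}{f}=1$.  Since $|x^{1/q}-y^{1/q}|^q\leq|x-y|$ for $x,y\geq0$
and $q\geq1$, we have $K\subseteq V_\epsilon(g,f)$.

Let $a=\Lambda(\eta,\xi)$, where $\xi,\eta\in C_{00}(G)$ are supported in $K$.  Apply
Lemma~\ref{estimate} with $B=\Lambda$, with $\sigma$ the constant map $e_G$, and with
$\tau=\mathrm{id}$.  Here $J(\sigma)=\ip{g}{f}a=a$, while $J(\tau)=ua$ by
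(\ref{eq:herz}), and so
\[ \|a-ua\|\leq2\epsilon\|\eta\|_{p'}\|\xi\|_p. \]
By density, as $K$ grows and $\epsilon$ shrinks, the functions $u$ form an approximate
identity of bound one.

Given a finite set $S\subseteq A_p(G)$ and $\epsilon>0$, we may thus first choose such
a $u$ with $\|ua-a\|<\epsilon$ for $a\in S$.  Proposition~\ref{lift}, applied to the
pair $g,f$, then provides $d$ with $\|d\|\leq1$, $\Delta(d)=u$ and
$\|a\cdot d-d\cdot a\|<\epsilon$ for $a\in S$.  This proves (2).

That (2) implies (3) is Proposition~\ref{general}(1).

Suppose that (3) holds.  We use a classical convexity argument (compare \cite{Day}).
By Proposition~\ref{general}(2), there is $\Phi\in PM_p(G)'$ with
$\ip{\Phi}{\lambda(s)}=1$ for all $s\in G$.  Given $s_1,\ldots,s_m\in G$, let
\[ T=\frac{1}{m+1}\big(I+\lambda(s_1)+\cdots+\lambda(s_m)\big)\in\mc B(L_p(G)). \]
Every power of $T$ is a convex combination of translations, so
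$1=\ip{\Phi}{T^n}\leq\|\Phi\|\|T\|^n$ for all $n$.  Hence $\|T\|=1$.  Choose unit
vectors $\xi_n$ with $\|T\xi_n\|_p\rightarrow1$.  For each $i$, the triangle inequality
forces $\|\xi_n+\lambda(s_i)\xi_n\|_p\rightarrow2$, and so
$\|\lambda(s_i)\xi_n-\xi_n\|_p\rightarrow0$, as $L_p(G)$ is uniformly convex.

Let $h_n=|\xi_n|^p$.  From $|x^p-y^p|\leq p|x-y|(x^{p-1}+y^{p-1})$ for $x,y\geq0$, and
H\"older's inequality,
\[ \|\lambda(s_i)h_n-h_n\|_1\leq2p\|\lambda(s_i)\xi_n-\xi_n\|_p\rightarrow0. \]
As $s_1,\ldots,s_m$ were arbitrary, there is a net of probability densities
$(h_\gamma)$ with $\|\lambda(s)h_\gamma-h_\gamma\|_1\rightarrow0$ for each $s\in G$.
Any weak$^*$-cluster point of it in $L_\infty(G)'$ is a left-invariant mean, so (1)
holds.
\end{proof}

\subsection{Further homological properties}

A commutative algebra is \emph{$p$-operator weakly amenable} if it has no non-zero
$p$-completely bounded derivation into a symmetric bimodule, that is, one with
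$a\cdot x=x\cdot a$.  Spronk \cite{Spronk} proved that $A(G)$ always has this property
(with $p=2$).  Samei \cite{Samei} proved the analogue for $A_p(G)$ with the ordinary
operator space structure of \cite{LNR}.  The question for $p$-operator spaces was left
open in \cite[Section~7.1]{Daws}, for want of a description of
$A_p(G)\proten^pA_p(G)$, and we have not found an answer in the literature.  It follows
at once from Proposition~\ref{lift}.

\begin{theorem}
For every locally compact group $G$ and every $1<p<\infty$, the algebra $A_p(G)$ is
$p$-operator weakly amenable.
\end{theorem}
\begin{proof}
Let $D$ be a $p$-completely bounded derivation into a symmetric bimodule.  Let
$u=\Lambda(\eta,\xi)$ with $\xi,\eta\in C_{00}(G)$, and take $(d_U)$ from
Proposition~\ref{lift}.  By (\ref{eq:phi}) and symmetry,
\[ u\cdot D(a)=-\phi(a\cdot d_U-d_U\cdot a)\rightarrow0 \qquad (a\in A_p(G)). \]
By density $b\cdot D(a)=0$ for all $a$ and $b$, and so $D$ vanishes on products.  Now
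$u$ has compact support $K$.  If $V$ is a compact neighbourhood of $e_G$, then
$v=|V|^{-1}\Lambda(1_{KV},1_V)$ equals one on $K$.  Thus $D(u)=D(uv)=0$, and so $D=0$.
\end{proof}

\section{Conclusions}

The two conditions on an approximate diagonal have separate sources.  Asymptotic
centrality holds over any group, and comes from the continuity of translation.
Amenability is needed only to provide a bounded approximate identity.  Both facts are
instances of Lemma~\ref{estimate}, which compares the two coordinate projections of
$G\times G$ in the first case, and the identity map of $G$ with a constant map in the
second.

We have bypassed the formula $A_p(G)\proten^pA_p(H)=A_p(G\times H)$ of
\cite[Theorem~7.3]{Daws}, and make no claim about it.  It would be interesting to know
which other homological properties of $A_p(G)$ can be settled using only the map
$\Theta$.

\end{document}
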